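\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\B{\mathsf B}
\def\ground{\mathbf k}
\newcommand{\BV}{\mathsf{BV}}
\newcommand{\bv}{\mathsf{bv}}

\begin{document}

\title[Conjugate Hodge decompositions]{Conjugate Hodge decompositions and minimal models for cyclic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Chuang and Lazarev on the existence and uniqueness of minimal models for algebras over cyclic operads. Uniqueness comes from an explicit unipotent isometry which conjugates one harmonious Hodge decomposition into another.
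\end{abstract}

\maketitle

\section{Introduction}

The homology of a homotopy algebra is again a homotopy algebra. For $A_\infty$-algebras this is Kadeishvili's theorem \cite{Kad}, and the operations of the resulting minimal model can be written as sums over trees \cite{Mer,KS}. Algebras arising in geometry often carry an invariant bilinear form, such as the integration pairing on differential forms, and one wants the minimal model to respect it. In the $A_\infty$-case this was achieved by Lazaroiu \cite{Laz} and Kajiura \cite{Kaj}.

The general result, for cyclic operads and possibly degenerate forms on spaces of any dimension, is due to Chuang and Lazarev \cite[Theorem 4.2]{CL}; see \cite{Le} for a recent application. Most of their proof is contained in the earlier paper \cite{CL2}. There the tree formula is derived by identifying an operad $\bv\O$ with the double cobar-construction of $\O$. Uniqueness is derived from a homotopy which lives on the whole algebra $V$ and passes through operators that are not Hodge decompositions \cite[Theorem 4.14 and Remark 4.16]{CL2}. One must then descend to $H(V)$ and check compatibility with the form.

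Our aim is to replace this by two short computations. The first shows that two harmonious Hodge decompositions $(s_0,t_0)$ and $(s_1,t_1)$ are conjugate by
\[
g=ds_0+t_1t_0+s_1d,
\]
a unipotent isometry whose logarithm is the boundary of an explicit skew operator. So instead of changing the decomposition we may move the algebra structure along a path of isometries. This proves uniqueness for all operads at once, directly on $H(V)$. The second computation differentiates the fixed point equation of the tree sum in two ways, and so yields both its structure equations and its cyclic symmetry. We use no properties of resolutions, no cofibrancy and no gauge equivalence of Maurer--Cartan elements. Only definitions are taken from the literature.

Several of the ideas have precedents. Cattaneo and Mn\"ev \cite[Proposition 2]{CM} realize infinitesimal changes of a decomposition of a finite-dimensional odd symplectic space by infinitesimal isometries. Our first computation is a global form of their idea which needs no non-degeneracy. The space of decompositions is contractible by Mn\"ev \cite{Mn} when there is no form. Jur\v{c}o, Pulmann and Zika \cite[Section 5]{JPZ} prove contractibility in the symplectic case by parametrizing the homotopy operator, and deduce that effective actions on cohomology are homotopy equivalent. The formula for $g$ follows the classical recipe for intertwining projections \cite[Chapter I, \S4.6]{Kato}. Fixed point equations are a standard tool in homotopy transfer, cf.\ \cite{Kaj} and \cite[Section 8]{DSV}.

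Section 2 compares Hodge decompositions. Section 3 expresses cyclicity in terms of adjoint operators. The main theorem is stated and proved in Section 4.

\subsection{Notation and conventions}
Vector spaces and operads are differential $\mathbb Z/2$-graded (dg) over a field $\ground$ of characteristic zero, and the Koszul sign rule is in force. Parity reversion is written $\Pi$ and linear duality $(-)^\vee$. Operads are unital, and their differentials are written $\partial$. The endomorphism operad of $(V,d)$ is $E(V)$; thus $\partial a=[d,a]$ for $a\in\End V$.

A \emph{form} on $V$ is an even or odd graded symmetric bilinear form satisfying $\langle du,v\rangle=-(-1)^{|u|}\langle u,dv\rangle$. It may be degenerate, and $V$ may be infinite dimensional.

Let $D=\ground[z,dz]$ be the algebra of polynomial forms on the interval. Elements of $E(V)\otimes D$ act $D$-multilinearly on $V\otimes D$, to which the form is extended $D$-bilinearly. Evaluation at $z=0$ or $z=1$ includes setting $dz=0$.

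\subsection{The case of cyclic $A_\infty$-algebras}
The following outline may help the reader; the proofs do not depend on it. The minimal model of an $A_\infty$-algebra is a sum over planar rooted trees, with the given operations at the vertices, $s$ on the internal edges and $t$ on the extremities. Mark a leaf and walk from it to the root. Let $M$ be the sum of all ways of passing through one vertex, side branches included. Then the sum over marked trees is
\[
tMt+tMsMt+tMsMsMt+\cdots.
\]
The given operations are cyclic, so $M$ is skew. The operators $s$ and $t$ are self-adjoint and each word reads the same backwards, so the sum is skew. This says that the new operations are cyclic.

As for uniqueness, a harmonious Hodge decomposition splits the flag $\im d\subset\Ker d\subset V$. The operator $g$ carries one splitting to the other and is the identity on the successive quotients.

\section{Comparison of Hodge decompositions}

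Let $V$ be a dg vector space with a form. An operator $b$ is \emph{adjoint} to an operator $a$ of the same parity if
\[
\langle au,v\rangle=(-1)^{|a||u|}\langle u,bv\rangle\qquad\text{for all }u,v.
\]
This relation is symmetric. If $b$ and $b'$ are adjoint to $a$ and $a'$, then $(-1)^{|a||a'|}b'b$ is adjoint to $aa'$. We call $a$ \emph{self-adjoint} if it is adjoint to $a$, and \emph{skew} if it is adjoint to $-a$; for example $d$ is skew. Adjoints need not exist or be unique, but we shall always exhibit the ones we use.

\begin{defi}[\cite{CL}]
A \emph{Hodge decomposition} of $V$ consists of self-adjoint operators $s$ (odd) and $t$ (even) with
\begin{equation}\label{hodge}
s^2=st=ts=0,\qquad t^2=t,\qquad \partial s=1-t,\qquad \partial t=0.
\end{equation}
It is \emph{harmonious} if $dt=0$.
\end{defi}

In the harmonious case $td=0$ and $dsd=d$, and $t$ sends each cycle to a homologous cycle. Taking homology classes therefore identifies $tV$ with $H(V)$, compatibly with the forms.

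\begin{prop}\label{conj}
Let $(s_0,t_0)$ and $(s_1,t_1)$ be harmonious Hodge decompositions of $V$. There is an even invertible element $G\in\End(V)\otimes D$ such that
\begin{enumerate}
\item $\partial G=0$ and $G^{-1}$ is adjoint to $G$;
\item $G|_{z=0}=1$;
\item $g=G|_{z=1}$ induces the identity on $H(V)$, and $gs_0=s_1g$, $gt_0=t_1g$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g=ds_0+t_1t_0+s_1d$ and $\bar g=ds_1+t_0t_1+s_0d$. Multiplying out, and noting that $t_0t_1t_0=t_0(1-ds_1-s_1d)t_0=t_0$, we find
\[
gd=dg=d,\qquad gs_0=s_1ds_0=s_1g,\qquad \bar gg=ds_0+t_0+s_0d=1.
\]
The first two identities give $gt_0=t_1g$. If $v$ is a cycle then $gv=ds_0v+t_1t_0v$ is homologous to $v$. This proves the properties of $g$ listed in (3).

It also shows that $\nu=g-1$ maps $V$ to $\Ker d$, $\Ker d$ to $\im d$, and $\im d$ to zero. Hence $\nu^3=0$, $\bar g=1-\nu+\nu^2$, and
\[
N:=\log g=\nu-\tfrac12\nu^2=\tfrac12(g-\bar g),\qquad N^3=0.
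\]
Now consider the odd operator
\[
\xi=\tfrac12\,(s_1ds_0-s_0ds_1+t_0s_1-s_1t_0).
\]
It is skew, because $s_0ds_1$ is adjoint to $s_1ds_0$ and $s_1t_0$ is adjoint to $t_0s_1$. Since $\partial(s_ids_j)=ds_j+s_id$ and $\partial(t_0s_1-s_1t_0)=t_1t_0-t_0t_1$, we have $\partial\xi=\frac12(g-\bar g)=N$.

The element $X=\partial(z\xi)=zN+dz\,\xi$ is even, closed and skew. Moreover $X^6=0$, because $N^3=0$ and $(dz)^2=0$. It equals $0$ at $z=0$ and $\log g$ at $z=1$. Take $G=\exp X$.
\end{proof}

\section{Cyclic operads and adjoint operators}

Let $\R$ be a cyclic or an anticyclic operad \cite{GeK}, and put $\epsilon=1$ or $\epsilon=-1$ accordingly. Thus $S_{n+1}$ acts on $\R(n)$ by permuting the inputs $1,\dots,n$ and the output $0$. Composition, which joins a leg of one operation to a leg of another, commutes with relabelling the legs and is graded symmetric up to the factor $\epsilon$.

For $\phi\in\R(n)$ with $n\geq1$ put $\phi^*=\epsilon\,\phi^{(0\,1)}$. The axioms give
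\begin{equation}\label{star}
1^*=1,\qquad
(\phi\circ_1\psi)^*=(-1)^{|\phi||\psi|}\,\psi^*\circ_1\phi^*,\qquad
(\phi\circ_j\psi)^*=\phi^*\circ_j\psi\quad(j\geq2).
\end{equation}
In the middle formula all inputs other than the first keep their labels. Since $S_n$ and $(0\,1)$ generate $S_{n+1}$, an $S_n$-equivariant map is $S_{n+1}$-equivariant as soon as it commutes with $(0\,1)$.

\begin{defi}[\cite{GeK,CL}]
Let $\R$ be a cyclic operad and let $V$ carry a form. An operad map $\R\to E(V)$ is \emph{cyclic}, and $V$ is a \emph{cyclic $\R$-algebra}, if the maps
\[
\R(n)\to(V^{\otimes(n+1)})^\vee,\qquad \phi\mapsto\langle\phi(-,\dots,-),-\rangle
\]
are $S_{n+1}$-equivariant. A map $\R\to E(V)\otimes D$ with the same property over $D$ is a \emph{cyclic homotopy} between its values at $z=0$ and $z=1$. These two algebra structures are then called \emph{cyclically homotopy equivalent}.
\end{defi}

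For $\phi\in\R(n)$ and $w\in V^{\otimes(n-1)}$ define the operator $\phi_w$ by $\phi_w(u)=(-1)^{|u||w|}\phi(u\otimes w)$. Equivariance under $(0\,1)$, and hence cyclicity, means that every $\phi$ of positive arity satisfies
\begin{equation}\label{adj}
\phi^*_w\ \text{ is adjoint to }\ \phi_w\quad\text{for all }w.
\end{equation}
In this language \cite[Lemma 3.4]{CL} has a brief proof, which is the same over $\ground$ and over $D$.

\begin{lem}\label{gen}
Suppose that the operad $\R$ is generated by $S_{n+1}$-stable subspaces $K(n)\subset\R(n)$. An action of $\R$ is cyclic if \eqref{adj} holds for the elements of $K$.
\end{lem}

\begin{proof}
Property \eqref{adj} passes from $\phi$ to $\phi\circ_j\psi$ for $j\geq2$ and any $\psi$, since this operation commutes with $*$ and merely changes $w$. It passes from $\phi$ and $\psi$ to $\phi\circ_1\psi$, since both $*$ and adjunction reverse products. Explicitly, the operators
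\[
(\phi\circ_1\psi)_{v\otimes w}=(-1)^{|w|(|\psi|+|v|)}\phi_w\psi_v,\qquad
(\phi\circ_1\psi)^*_{v\otimes w}=(-1)^{|\phi|(|\psi|+|v|)}\psi^*_v\phi^*_w
\]
are adjoint. Now take a composite of generators along a tree and follow the path from its first input to its output. As $K$ is stable under permutations, we may assume that the path enters each vertex by the first input. Up to a permutation of the other inputs, the composite is then $\phi_1\circ_1\cdots\circ_1\phi_r$, where each $\phi_i$ is obtained from a generator by compositions $\circ_j$ with $j\geq2$.
\end{proof}

\section{Main theorem: existence and uniqueness of cyclic minimal models}

We first recall the objects in the statement from \cite{CL,CL2}. Let $\O$ be a cyclic operad. The cyclic operad $\BV\O$ is obtained by freely adjoining to $\O$ an odd element $s=s^*$ and an even element $t=t^*$ of arity one, subject to \eqref{hodge}. The elements $t\circ\phi\circ t^{\otimes n}$ with $\phi\in\BV\O(n)$ form a cyclic operad $\bv\O$ with unit $t$. Setting $s=0$ and $t=1$ defines a map $p:\bv\O\to\O$.

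An action $f:\O\to E(V)$ and a Hodge decomposition together give an action $h:\BV\O\to E(V)$, which restricts to an action of $\bv\O$ on $tV$. If the decomposition is harmonious and $k:\O\to\bv\O$ satisfies $pk=\id$, the resulting $\O$-algebra $H(V)$ is called a \emph{minimal model} of $V$.

Next let $\P$ be an anticyclic operad with $\P(0)=0$, $\P(1)=\ground$ and all $\P(n)$ finite dimensional. Its cobar-construction $\B\P$ is the free cyclic operad on the spaces $\Pi\P(n)^\vee$, $n\geq2$, with differential dual to the differential and composition of $\P$. For a cyclic operad $\R$, consider the anticyclic operad $\Q(n)=\P(n)\otimes\R(n)$, and note that $\Q(1)=\R(1)$. By the definition of $\B\P$, a map of cyclic dg operads $\B\P\to\R$ is a sequence of odd $S_{n+1}$-invariant elements $m_n\in\Q(n)$, $n\geq2$, such that $\partial m_n$ is the sum of the composites of two $m$'s along all rooted trees with two vertices and $n$ labelled leaves.

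Given $s,t\in\R(1)$, the Merkulov-type formula of \cite[Theorem 3.2]{CL2} is
\begin{equation}\label{trees}
\tilde m_n=\sum_\Gamma m_\Gamma .
\end{equation}
Here $\Gamma$ runs over rooted trees with $n$ labelled leaves and at least two inputs at each vertex. The term $m_\Gamma$ is the composite in $\Q$ with $m_r$ at each vertex having $r$ inputs, $s$ on each internal edge and $t$ on each extremity. (The opposite sign convention for the cobar differential is obtained by negating the generators; it puts $-s$ on the internal edges.)

\begin{theorem}[Chuang--Lazarev]\label{main}
Let $\O$ be a cyclic operad and $V$ a cyclic $\O$-algebra with a Hodge decomposition $(s,t)$.
\begin{enumerate}
\item The $\bv\O$-algebra $tV$ is cyclic. Any two harmonious Hodge decompositions give cyclically homotopy equivalent $\bv\O$-algebra structures on $H(V)$.
\item Let $\O=\B\P$. Then \eqref{trees} defines a map of cyclic operads $k:\O\to\bv\O$ with $pk=\id$. It makes $tV$ a cyclic $\O$-algebra, which in the harmonious case is a minimal model of $V$. Any two harmonious Hodge decompositions give cyclically homotopy equivalent $\O$-algebra structures on $H(V)$.

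Moreover, the given structure on $V$ is cyclically homotopy equivalent to the direct sum of $tV$ and the contractible complex $\Ker t$ with zero operations.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part (1)]
The operad $\BV\O$ is generated by $\O$, $s$ and $t$, all of which satisfy \eqref{adj}. By Lemma \ref{gen} its action on $V$ is cyclic, and hence so is the action of $\bv\O$ on $tV$.

Let $h_0,h_1$ be the actions of $\BV\O$ given by harmonious decompositions $(s_0,t_0)$, $(s_1,t_1)$, and take $G$ from Proposition \ref{conj}. Define $F:\BV\O\to E(V)\otimes D$ by
\[
F(s)=s_0,\qquad F(t)=t_0,\qquad F(\phi)=G^{-1}\circ f(\phi)\circ G^{\otimes n}\quad(\phi\in\O(n)).
\]
This is a map of dg operads because $\partial G=0$. The operator $F(\phi)_w=G^{-1}\phi_{Gw}G$ is adjoint to $G^{-1}\phi^*_{Gw}G=F(\phi^*)_w$, so $F$ is cyclic by Lemma \ref{gen}. Since $F(t)=t_0$ is constant, $F$ restricts to a cyclic homotopy $\bv\O\to E(t_0V)\otimes D$.

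At $z=0$ the map $F$ is $h_0$. At $z=1$ it is $h_1$ conjugated by $g$, as one sees on generators. Finally, $g:t_0V\to t_1V$ is the identity once both spaces are identified with $H(V)$.
\end{proof}

For part (2) we use generating series. Let $A=\prod_{n\geq1}\Q(n)_{S_n}$ be the completed free $\Q$-algebra on an even variable $x$. Let $U=\prod_{n\geq1}\Q(n)_{S_{n-1}}$ be the space of series in $x$ that are linear in a further variable $u$, placed in the first input. Substitution for $u$ makes $U$ an associative algebra acting on $A$. By \eqref{star}, $*$ is a graded anti-involution of $U$, and it commutes with substituting an even series for $x$.

A sequence of $S_n$-invariant elements $m_n\in\Q(n)$ has a generating series and a derivative,
\[
m=\sum_n\frac1{n!}\,m_n(x,\dots,x)\in A,\qquad
m'=\sum_n\frac1{(n-1)!}\,m_n(u,x,\dots,x)\in U.
\]
In characteristic zero invariants and coinvariants agree, so each of these determines the $m_n$. Also $m_n$ is $S_{n+1}$-invariant exactly when $m_n^*=-m_n$. Hence maps of cyclic dg operads $\B\P\to\R$ are the odd series $m$ of order at least two such that
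\begin{equation}\label{mc}
(m')^*=-m',\qquad \partial m=m'\,m .
\end{equation}

\begin{prop}\label{transfer}
Let $s,t\in\R(1)$ be odd and even respectively, with $s^*=s$, $t^*=t$, $\partial t=0$ and $\partial s=1-t^2$. If $m$ satisfies \eqref{mc}, then so does the series $\tilde m$ given by \eqref{trees}.
\end{prop}

\begin{proof}
Splitting a tree at its root vertex shows that $\tilde m=t\mu$, where
\[
\mu=m(y),\qquad y=tx+s\mu .
\]
These equations determine $\mu$ order by order. Put $M=m'(y)\in U$. It is odd, it raises the order in $x$, and $M^*=-M$.

The chain rule gives $\mu'=M(t+s\mu')$, and therefore
\[
\tilde m'=\sum_{r\geq0}t\,(Ms)^rM\,t .
\]
Since $(Ms)^*=sM$, the involution changes the sign of each term. Thus $(\tilde m')^*=-\tilde m'$.

Now let $\delta$ be the odd derivation of $A$ which acts on operations by $\partial$ and sends $x$ to $\tilde m$. Using $(\partial m)(y)=M\mu$, we get
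\begin{align*}
\delta y&=t^2\mu+(1-t^2)\mu-s\,\delta\mu=\mu-s\,\delta\mu,\\
\delta\mu&=(\partial m)(y)-M\,\delta y=Ms\,\delta\mu .
\end{align*}
As $M$ raises the order, $\delta\mu=0$. Hence $\partial\tilde m-\tilde m'\tilde m=\delta\tilde m=t\,\delta\mu=0$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{main}]
Apply Proposition \ref{transfer} to $\R=\BV\O$ and the series $m$ of the inclusion $\O\to\BV\O$. Every tree in \eqref{trees} has $t$ on all its extremities, so $\tilde m$ defines a map of cyclic operads $k:\O\to\bv\O$. Setting $s=0$ and $t=1$ turns $\tilde m$ into $m$, so $pk=\id$. Precomposing with $k$ the cyclic action and the cyclic homotopy of part (1) proves everything except the last assertion.

For that assertion we borrow from \cite{CL2} the device of allowing $\partial s=1-t^2$. In $\R=\BV\O\otimes D$ put
\[
S=(2z-z^2)s,\qquad T=1-\partial(zs).
\]
Both are fixed by $*$, and $\partial T=0$. Since $(\partial(zs))^2=z^2(1-t)+2z\,dz\,s=\partial(z^2s)$, we have $\partial S=1-T^2$. Proposition \ref{transfer} gives a map of cyclic operads $\O\to\BV\O\otimes D$, and composing it with $h\otimes\id_D$ gives a cyclic homotopy on $V$. The pair $(S,T)$ is $(0,1)$ at $z=0$ and $(s,t)$ at $z=1$. So the homotopy starts at the given structure and ends at \eqref{trees}, whose operations take values in $tV$ and vanish when an argument lies in $\Ker t$.
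\end{proof}

\begin{rem}\
\begin{itemize}
\item Part (1) does not need the admissibility of $\O$ assumed in \cite{CL}.
\item The pair $(Gs_0G^{-1},Gt_0G^{-1})$ satisfies all the relations \eqref{hodge} over $D$. Thus any two harmonious Hodge decompositions are joined by a homotopy through genuine Hodge decompositions, in contrast with the homotopy discussed in \cite[Remark 4.16]{CL2}.
\item The proof is unchanged if $\O$ is anticyclic, $\P$ is cyclic and the form is antisymmetric, since \eqref{star} and \eqref{adj} keep their shape and $\Q$ is still anticyclic. This is the version which applies, after parity reversion, to $A_\infty$-, $C_\infty$- and $L_\infty$-algebras.
\end{itemize}
\end{rem}

\end{document}
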